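\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}

\newcommand{\mbb}[1]{\mathbb #1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Weierstrass preparation on normal surfaces}
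\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Weierstrass preparation theorem of Harbater, Hartmann and Krashen from normal curves to normal surfaces, and we show that it extends no further. Let $A$ be a complete normal local domain of dimension $n\ge2$ that contains a field. Given finitely many elements of $A$, we realize $A$ on a normal projective surface over a power series ring in $n-2$ variables, in such a way that the elements become rational functions up to units. A similar result holds for affine patches on a given surface over a complete discrete valuation ring of characteristic zero. Both statements fail for threefolds. The local one also fails in mixed characteristic, where we construct a complete regular local ring of dimension two that lies on no arithmetic surface.
\end{abstract}

\section{Introduction}

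The Weierstrass Preparation Theorem makes a power series polynomial in one of its variables, at the cost of a unit. In geometric terms, it compares divisors on a formal neighborhood with divisors on the projective line over a complete base. Harbater, Hartmann and Krashen replaced the line by any normal projective curve over a complete discrete valuation ring (\cite{HHK}, Theorem~3.1). They complete the curve along an affine piece of its closed fiber, or at a closed point, and factor elements of the resulting fraction field as a rational function times a unit. At a point this requires a condition on the branches, which disappears on an \'etale cover. Cuong \cite{Cuong} gave a ring-theoretic proof and allowed the base to be any complete local domain of dimension one.

One can ask how many variables may be made algebraic. On a smooth space the answer is classical. Levinson \cite{Lev} showed that a change of coordinates makes a complex analytic function polynomial in two variables; see Kucharz \cite{Kuch} for extensions. Whitney \cite{Whit} showed that three cannot be achieved. On a singular space the ambient ring is part of the problem, since it need not be algebraic itself. Artin (\cite{Artin}, Theorem~3.8) algebraized isolated singularities over a field, and Elkik \cite{Elkik} proved related theorems over henselian bases. For singularities that are not isolated, the closest result we know is Gabber's partial algebraization theorem (\cite{ILO}, Expos\'e~V). It realizes a reduced equidimensional complete local ring of equal characteristic on a \emph{curve} over a complete base. In mixed characteristic it allows a finite extension of the ring.

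Here we prove preparation in two variables on all normal spaces of the following two kinds. Theorem~\ref{patch} treats an affine patch on a given normal surface over a complete discrete valuation ring of characteristic zero, with any residue characteristic. There, any finitely many elements become rational functions times units, after an automorphism close to the identity and passage to an \'etale neighborhood. Theorem~\ref{local} treats an arbitrary complete normal local domain of dimension $n\ge 2$ containing a field. It realizes the ring, together with any finitely many ideals, on a normal projective \emph{surface} over $k[[t_1,\dots,t_{n-2}]]$. There is no hypothesis on the singularities, the ideals, the characteristic or the residue field.

We then show that these results are sharp. Surfaces cannot be replaced by threefolds in either theorem, and in the local theorem ``normal'' cannot be weakened to ``reduced'' (Theorem~\ref{sharp} and Remark~\ref{sharp_rk}). In mixed characteristic, two variables are already too many for power series over $\mbb Z_p$. One might still hope that every complete normal local domain of dimension two lies on a curve over a discrete valuation ring, so that \cite{HHK} would apply to it. Theorem~\ref{wild} shows that this is false even for regular rings; we have not found such an example in the literature. We do not determine which rings of mixed characteristic do lie on curves, and we do not treat patches over a base of characteristic $p$.

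Our approach is to place the given divisors inside a single fiber of a function $h$, and to choose $h$ and the base together so that the critical locus of $h$ is finite over the base. Newton's method then algebraizes the ring and the function at once. The Newton argument is a variant of those in \cite{Artin} and \cite{Elkik}. The general position argument goes back to Serre, and was used for local Bertini theorems by Flenner \cite{Fl}. The device of moving a $p$-basis comes from the Cohen--Gabber theorem (\cite{ILO}, Expos\'e~IV), and the use of cross-ratios in Theorem~\ref{sharp} is Whitney's.

Section~\ref{tools} contains the results on descent, approximation and general position. Section~\ref{Weierstrass} proves the preparation theorems and gives the counterexamples. Section~\ref{applications} records consequences for quadratic forms and central simple algebras.

\section{Descent and approximation}\label{tools}

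\begin{notation}\label{notn}
Let $T$ be a complete Noetherian local ring with maximal ideal $\mf m_T$. Let $R$ be a finitely generated $T$-algebra, and let $\mf n\subseteq R$ be an ideal containing $\mf m_TR$. We write $\wh R$ and $R^h$ for the completion and the henselization of $R$ along $\mf n$. Thus $R^h$ is the direct limit of the \emph{\'etale neighborhoods} of $\mf n$, meaning the \'etale $R$-algebras $R'$ with $R'/\mf nR'=R/\mf n$. An ideal of $\wh R$ is \emph{induced} from one of these rings if it is generated by elements of that ring.

Typically $\Spec R$ is an open subset of an integral $T$-scheme $\wh X$ with function field $F$. If $\mf n$ defines a closed point $P$ of the closed fiber, we write $R_P$ for the local ring at $P$ and $\wh R_P$ for $\wh R$. If $\mf n=\mf m_TR$, we call the closed fiber $U$ of $\Spec R$ a \emph{patch}, and write $\wh R_U$ for $\wh R$. When these completions are domains, their fraction fields are $F_P$ and $F_U$.
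\end{notation}

We use the approximation theorem of Artin and Popescu (\cite{Stacks}, Tag~0AH5). It says that if a finite system of polynomial equations over $R^h$ has a solution in $\wh R$, then it has one in $R^h$ that agrees with the given solution modulo any prescribed power of $\mf n$. Part~(\ref{finite}) of the next lemma is as in \cite{Cuong}, Proposition~3.2.

\begin{lemma}\label{descent}
In the situation of Notation~\ref{notn}, let $R'$ be $R^h$ or an \'etale neighborhood (for instance $R$ itself).
\begin{enumerate}
\item\label{finite} If $\wh R/\mf q$ is finite over $T$, then $R\to\wh R/\mf q$ is onto and $\mf q$ is induced from $R$.
\item\label{prime} If $\mf p\subset R^h$ is prime, so is $\mf p\wh R$. Every minimal prime over an ideal induced from $R^h$ is itself induced from $R^h$.
\item\label{primary} Finite intersections of ideals induced from $R'$, and symbolic powers of primes induced from $R'$, are induced from $R'$.
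\item\label{principal} If $a\wh R$ is induced from $R'$, then $a=bc$ with $b\in R'$ and $c\in1+\mf n\wh R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{finite}) The ring $\wh R/(\mf q+\mf m_T\wh R)$ is Artinian. So $\mf n$ is nilpotent in it, and $R$ maps onto it. By Nakayama's Lemma over $T$, the map $R\to\wh R/\mf q$ is onto. If $\mf q_0$ is its kernel, then $R/\mf q_0$ is already complete, and hence $\mf q_0\wh R=\mf q$.

(\ref{prime}) The ideal $\mf p\wh R$ is proper by faithful flatness. Suppose that it contains $uv$ but neither factor. For large $j$, neither factor lies in $\mf p\wh R+\mf n^j\wh R$. Write $uv$ in terms of generators of $\mf p$, and approximate this equation modulo $\mf n^j$. This gives two elements of $R^h\smallsetminus\mf p$ whose product is in $\mf p$, which is impossible. If $\mf P$ is minimal over an induced ideal, then the prime $(\mf P\cap R^h)\wh R$ lies between the two, and so equals $\mf P$.

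(\ref{primary}) The first assertion follows from the flatness of $\wh R$ over $R'$. Let $\mf P=\mf p\wh R$ be prime, with $\mf p=\mf P\cap R'$. By flatness, $\mf p^{(j)}\wh R$ has $\mf P$ as its only associated prime (\cite{Mat}, Theorem~23.2). It agrees with $\mf P^j$ at $\mf P$, so it equals $\mf P^{(j)}$.

(\ref{principal}) If $a\wh R=\mf b\wh R$ with $\mf b\subseteq R'$, then $a\wh R=\mf b+\mf na\wh R$. Thus $\mf b$ contains an element of $a(1+\mf n\wh R)$.
\end{proof}

We next consider a ring together with a distinguished function.

\begin{notation}\label{crit}
Assume that $T$ is regular. Let $B$ be either $T[[x_0,\dots,x_N]]$, with $\mf n$ its maximal ideal, or the $\mf m_T$-adic completion $T\langle x_0,\dots,x_N\rangle$ of the polynomial ring, with $\mf n=\mf m_TB$. Let $A=B/\mf a$ be a domain of dimension $\dim T+m$, so that $\mf a$ has height $N+1-m$. Let $h\in A$ be the image of $x_0$.

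Choose a column $f=(f_1,\dots,f_r)$ of generators of $\mf a$, and a matrix $\rho$ over $B$ whose rows generate the relations among them. Put $J=(\partial f_i/\partial x_j)_{j\ge1}$; note that the derivative in $x_0$ is omitted. Differentiating $\rho f=0$ gives a complex
\[A^N\xrightarrow{\ J\ }A^r\xrightarrow{\ \rho\ }A^q.\]
Its homology $H$ is $\Hom_B(\mf a,A)$ modulo the maps induced by $\partial/\partial x_1,\dots,\partial/\partial x_N$, so it does not depend on $f$ or $\rho$. The \emph{critical locus} of $h$ is the closed subset of $\Spec A$ where $J$ has rank less than $N+1-m$. Equivalently, it is the set where $\Omega_{A/T}/A\,dh$ has fiber dimension at least $m$. Here and below, $\Omega$ denotes the finite module of continuous differentials.
\end{notation}

The module $H$ vanishes outside the critical locus. Indeed, at such a point some $N+1-m$ of the $f_i$ have independent differentials, and so form part of a regular system of parameters of $B$. They locally generate a prime of height $N+1-m$, which must be $\mf a$. So $\Hom_B(\mf a,A)$ is free there of that rank, and $J$ maps onto it.

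\begin{lemma}\label{Newton}
In Notation~\ref{crit}, let $\mf h\subseteq\mf n$ be an ideal of $B$ that annihilates $H$. There is an integer $c\ge1$ with the following property. Let $M\ge2c+1$, and let $f',\rho'$ be matrices over $B$ that are congruent to $f,\rho$ modulo $\mf h^M$ and satisfy $\rho'f'=0$. Then there is a continuous $T$-algebra map $\varphi:B\to A$, congruent to the quotient map modulo $\mf h^{M-c}A$, with $\varphi(x_0)=h$ and $\varphi(f')=0$.
\end{lemma}

\begin{proof}
Since $\mf h\ker\rho\subseteq J(A^N)$, the Artin--Rees Lemma gives $c\ge1$ such that
\[\rho(A^r)\cap\mf h^jA^q\subseteq\rho(\mf h^{j-c}A^r),\qquad
\ker\rho\cap\mf h^jA^r\subseteq J(\mf h^{j-c}A^N)\qquad(j\ge c).\]
Let $y\in A^N$ be congruent to $x=(x_1,\dots,x_N)$ modulo $\mf h^{M-c}$. For $g\in B$ write $g(y)$ for its value at $(h,y)$. Modulo $\mf h^{M-c}$, the matrix $\rho'(y)$ is congruent to $\rho$, and the Jacobian of $f'$ at $y$ is congruent to $J$.

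Suppose that $e=f'(y)$ lies in $\mf h^jA^r$ for some $j\ge M$. This holds for $y=x$ and $j=M$. Then $\rho e=(\rho-\rho'(y))e$ lies in $\mf h^{j+M-c}A^q$. So $\rho e=\rho e'$ for some $e'\in\mf h^{j+1}A^r$, and $e-e'=J\delta$ for some $\delta\in\mf h^{j-c}A^N$. Both $(M-c)+(j-c)$ and $2(j-c)$ exceed $j$, so Taylor's formula gives $f'(y-\delta)\in\mf h^{j+1}A^r$. Repeating this step and passing to the limit yields $\varphi$.
\end{proof}

\begin{prop}\label{algebraize}
\begin{enumerate}
\item\label{alg_local} In Notation~\ref{crit}, let $B=T[[x_0,\dots,x_N]]$. Suppose that the critical locus of $h$ meets $\Spec(A/\mf m_TA)$ at most in the closed point. Then there are a finitely generated $T$-algebra $R$, a maximal ideal $\mf n\supseteq\mf m_TR$, and a $T$-isomorphism $\wh R\cong A$ under which $h$ comes from $R$.
\item\label{alg_patch} Let $T$ be a discrete valuation ring with uniformizer $t$, and let $A=\wh R_U$ be a domain. Suppose that the critical locus of $h\in A$ meets $\Spec A[1/t]$ in finitely many closed points. Then there is a $T$-automorphism $\sigma$ of $A$, congruent to the identity modulo any prescribed power of $t$, such that $\sigma(h)$ comes from $R$.
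\end{enumerate}
\end{prop}

\begin{proof}
(\ref{alg_local}) Choose the $f_i$ so that their initial forms generate the kernel of $\gr_{\mf n}B\to\gr_{\mf n}A$. Let $\mf h$ be the annihilator of $H$ in $B$, intersected with $\mf n$. Take $c$ as in Lemma~\ref{Newton}, and take $M\ge2c+1$ larger than the orders of all the $f_i$.

By hypothesis $B/(\mf h^M+\mf m_TB)$ is Artinian, so $B/\mf h^M$ is finite over $T$. By Lemma~\ref{descent}(\ref{finite}), the ideal $\mf h^M$ is generated by polynomials, and each entry of $f$ and $\rho$ is a polynomial plus a $B$-linear combination of them. Regard $\rho f=0$ as a system of equations in the coefficients of these combinations. The approximation theorem gives $f',\rho'$ as in Lemma~\ref{Newton} whose entries lie in the henselization of $T[x_0,\dots,x_N]$ at the origin. Thus $B/(f')$ is the completion of a finitely generated $T$-algebra containing $x_0$.

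The lemma provides a map $\varphi:B/(f')\to A$ with $\varphi(x_0)=h$. Since $M-c\ge2$, the composite $\gr B\to\gr(B/(f'))\to\gr A$ is the natural surjection. Its kernel is generated by the initial forms of the $f_i$. These are also the initial forms of the $f'_i$, so they vanish in the middle term. Hence $\gr\varphi$ is bijective, and so is $\varphi$.

(\ref{alg_patch}) Write $R=T[x_1,\dots,x_N]/(g_1,\dots,g_s)$, and lift $h$ to $\tilde h\in B_0:=T\langle x_1,\dots,x_N\rangle$. Take $f=(g_1,\dots,g_s,x_0-\tilde h)$. The last entry is not a zero divisor modulo the others. So $\rho$ can be formed from the relations among the $g_i$ and the trivial relations between each $g_i$ and $x_0-\tilde h$.

Closed points of $\Spec A[1/t]$ have closures that are finite over $T$. Hence $H$ is killed by $\mf h=t^j\mf qB$, for some $j\ge1$ and some ideal $\mf q\subseteq B_0$ with $B_0/\mf q$ finite over $T$. Polynomials map onto $B_0/t^{jM}B_0$ and onto $B_0/\mf q^M$, and therefore onto $B_0/t^{jM}\mf q^M$. So we may replace $\tilde h$, in both $f$ and $\rho$, by a polynomial $h'$ that is congruent to it modulo $\mf h^M$. This gives $f',\rho'$ as in Lemma~\ref{Newton}. The map $\varphi|_{B_0}$ kills the $g_i$, so it induces a $T$-endomorphism $\tau$ of $A$ with $\tau(h')=h$. Since $\tau$ is congruent to the identity modulo $t^{M-c}$, it is an automorphism. Take $\sigma=\tau^{-1}$.
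\end{proof}

To produce functions with small critical locus, we need a form of Serre's general position argument in which the coefficients are restricted. We write $\codim y=\dim\mc O_{Y,y}$.

\begin{lemma}\label{Serre}
Let $Y$ be a Noetherian scheme, and let $\mc E$ be a locally free sheaf of rank $\nu$ generated by sections $s_0,\dots,s_l$. Let $\Lambda$ be a ring mapping to $\Gamma(Y,\mc O_Y)$. Assume that, given finitely many points of $Y$ and finitely many values at each, some element of $\Lambda$ avoids all these values. Then there are $\lambda_i\in\Lambda$ such that $s_0+\sum_{i\ge1}\lambda_is_i$ vanishes at no point of codimension less than $\nu$.
\end{lemma}

\begin{proof}
Call $s_0,\dots,s_j$ \emph{good} if their rank at every point $y$ is at least $\min(j+1,\nu-\codim y)$. The given sections are good, and for $j=0$ goodness is the desired conclusion. So it suffices to pass from good sections $s_0,\dots,s_j$ to good sections $s_i+\lambda_is_j$, for $0\le i<j$.

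Such a replacement lowers the rank by at most one. It can therefore destroy goodness only at a point $y$ where the rank is $e=\nu-\codim y\le j$. By goodness, every point of the closed set where the rank is at most $e$ has codimension at least $\nu-e$. So $y$ is a generic point of that set, and there are only finitely many such $y$.

At each of them choose a non-trivial relation $\sum_{i\le j}\alpha_is_i(y)=0$. The rank at $y$ does not drop provided that $\sum_{i<j}\alpha_i\lambda_i(y)\ne\alpha_j$. This is automatic if $\alpha_i=0$ for all $i<j$. Otherwise it excludes one value of $\lambda_i(y)$, for the last $i<j$ with $\alpha_i\ne0$, once the earlier coefficients are fixed. So we can choose $\lambda_0,\dots,\lambda_{j-1}$ in turn.
\end{proof}

If the residue fields of $Y$ have characteristic zero, we take $\Lambda=\mbb Z$. If $Y$ lies in the punctured spectrum of a local ring $(A,\mf m)$ of characteristic $p$, we take $\Lambda=A^p$. This is permitted because there is some $u\in\mf m$ vanishing at none of the given points, and the powers $u^{pj}$ take distinct values at each of them. In both cases $d\lambda=0$ for $\lambda\in\Lambda$.

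We will also use the identity $g\,da=d(ga)-a\,dg$. It shows that for any ideal $\mf b$, the sections $dg$ with $g\in\mf b$ generate $\Omega$ outside $V(\mf b)$. Likewise the sections $(g,dg)$ generate $\mc O\oplus\Omega$ there.

\section{Weierstrass preparation}\label{Weierstrass}

We first note what can be done with no change of coordinates.

\begin{prop}\label{curves}
In Notation~\ref{notn}, let $R$ be a normal domain with fraction field $F$, and suppose that $\wh R$ is a domain. Let $a\ne0$ lie in the fraction field of $\wh R$, and let $D$ be the part of its divisor formed by the components that are not finite over $T$. Then $a\in F^\times\wh R^\times$ if and only if $D$ is the pullback of a divisor on $\Spec R$.
\end{prop}

\begin{proof}
The ring $\wh R$ is normal by excellence. The components that are finite over $T$ are pullbacks, by Lemma~\ref{descent}(\ref{finite}). So $D$ is a pullback if and only if the whole divisor of $a$ is, and this certainly holds if $a\in F^\times\wh R^\times$. Conversely, after multiplying $a$ by an element of $R$, suppose that its divisor is the pullback of an effective divisor with ideal $\mf b$. Then $\mf b\wh R$ is reflexive by flatness, so it equals $a\wh R$. Now apply Lemma~\ref{descent}(\ref{principal}).
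\end{proof}

For a curve over a discrete valuation ring, $D$ is supported on the closed fiber. The criterion then always holds on a patch, and at a point it is the condition on branches in \cite{HHK}, Theorem~3.1(c). On a surface the criterion usually fails, as the graph of a transcendental function shows. The next two theorems say that the failure can be repaired.

\begin{thm}\label{patch}
Let $T$ be a complete discrete valuation ring with uniformizer $t$, whose fraction field $K$ has characteristic zero. Let $\wh X$ be a normal integral flat projective $T$-scheme of relative dimension two, and let $U$ be a non-empty connected patch. Given finitely many ideals $\mf b_i\subseteq\wh R_U$, there are a $T$-automorphism $\sigma$ of $\wh R_U$ and an \'etale neighborhood $R'$ of $U$ such that each $\sigma(\mf b_i)$ is induced from $R'$. We may take $\sigma$ congruent to the identity modulo any given power of $t$.

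In particular, given finitely many $a_i\in F_U^\times$, we can arrange that $\sigma(a_i)=b_ic_i$, with $b_i$ in the function field of $R'$ and $c_i\in1+t\wh R_U$.
\end{thm}

\begin{proof}
We may assume that the $\mf b_i$ are non-zero. The ring $A=\wh R_U$ is a normal domain of dimension three. The scheme $Y=\Spec A[1/t]$ is normal, excellent and Jacobson of dimension two, and the residue fields of its closed points are finite over $K$. These fields are separable over $K$, so at a closed point $y$ the fiber of $\Omega=\Omega_{A/T}$ is $\mf m_y/\mf m_y^2$. Hence $\Omega$ is locally free of rank two on the regular locus of $Y$, whose complement is finite.

Let $\mf d$ be the intersection of the height one primes $\mf p$ that contain some $\mf b_i$ but not $t$. Choose $h_0\in\mf d$ that is a uniformizer at each such $\mf p$. The scheme $V(h_0)$ is regular at $\mf p$, and hence at some regular closed point of $Y$ on $V(\mf p)$. So $dh_0$ is non-zero at that point, and therefore at $\mf p$.

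Apply Lemma~\ref{Serre} on the regular locus of $Y\smallsetminus V(\mf d)$, with $s_0=dh_0$ and with the other sections of the form $dg$ for $g\in\mf d^2$. We obtain $h\in h_0+\mf d^2$ such that $dh$ is non-zero at every point of codimension at most one outside $V(\mf d)$. Along $V(\mf d)$ we have $dh=dh_0$. So the critical locus of $h$ meets $Y$ in finitely many closed points. Proposition~\ref{algebraize}(\ref{alg_patch}) now gives $\sigma$ with $\sigma(h)\in R$.

Each primary component of $\sigma(\mf b_i)$ is of one of three kinds. It may contain a power of $t$, in which case it is induced from $R$. It may be supported on the closure of a closed point of $Y$, and then it is induced from $R$ by Lemma~\ref{descent}(\ref{finite}). Otherwise it is a symbolic power of a minimal prime over $\sigma(h)$, and is induced from $R^h$ by parts (\ref{prime}) and (\ref{primary}) of that lemma. So the ideals $\sigma(\mf b_i)$ are induced from $R^h$, and hence from an \'etale neighborhood. For the last assertion, apply this and Lemma~\ref{descent}(\ref{principal}) to numerators and denominators of the $a_i$.
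\end{proof}

At a point, the closed fiber is itself only a formal scheme, and it becomes necessary to choose the base.

\begin{thm}\label{local}
Let $(A,\mf m)$ be a complete normal local domain of dimension $n\ge2$ that contains a field, and let finitely many ideals $\mf b_i\subseteq A$ be given. Then there are a coefficient field $k$, a subring $T=k[[t_1,\dots,t_{n-2}]]\subset A$, a normal integral scheme $\wh X$ finite over $\mbb P^2_T$, a closed point $P\in\wh X$, and a $T$-isomorphism $\wh R_P\cong A$ under which each $\mf b_i$ is induced from $R_P$.

In particular, given finitely many non-zero elements $a_i$ of the fraction field of $A$, we can arrange that $a_i=b_ic_i$, with $b_i$ in the function field of $\wh X$ and $c_i\in1+\mf m$.
\end{thm}

We deduce this from a statement in any relative dimension $m$.

\begin{prop}\label{general}
Let $A$ be as in Theorem~\ref{local}, and let $2\le m\le n$. Let $0\ne h_0\in\mf m$, and let $D$ be a non-empty union of components of $V(h_0)$. Let $Z\subset\Spec A$ be a non-empty closed set of codimension at least $m$. Suppose that $A$ is regular outside $Z$, and that $A/h_0A$ is regular at each point of $D\smallsetminus Z$.

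Then there are a coefficient field $k$, a subring $T=k[[t_1,\dots,t_{n-m}]]\subset A$, a normal integral scheme $\wh X$ finite over $\mbb P^m_T$, a closed point $P$, and a $T$-isomorphism $\wh R_P\cong A$ with the following property. Every ideal whose associated primes lie in $Z$ or are generic points of $D$ is induced from $R_P$.
\end{prop}

\begin{proof}
Put $Y=\Spec A\smallsetminus Z$, which has dimension less than $n$. Let $\mf d$ be the radical ideal of $D$.

\smallskip
\textit{Step 1: A bundle of differentials.}
Choose a coefficient field $k_0$, and write $A=S/\mf c$ with $S=k_0[[X_1,\dots,X_N]]$. Consider the derivations $\partial/\partial X_j$ of $S$. In characteristic $p$, also consider the derivations dual to a $p$-basis $(\beta_i)$ of $k_0$, acting on coefficients. Nagata's Jacobian criterion (\cite{Nag}; see \cite{Mat}, \S30) says that if a quotient of $S$ is regular at a prime, then the Jacobian matrix of its ideal with respect to these derivations has rank there equal to the local height of the ideal.

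We apply this to the quotients $A$ and $A/h_0A$. The derivatives of a finite list of generators span a finitely generated module. So finitely many of the $\beta_i$, say $\beta_1,\dots,\beta_e$, suffice at all primes at once. Let $k_1$ be the field generated by the remaining $\beta_i$. In characteristic zero put $e=0$ and $k_1=k_0$.

Let $\Omega_0$ be the finite $A$-module that is universal for $k_1$-derivations into finite $A$-modules. It is generated by the $dX_j$ and $d\beta_1,\dots,d\beta_e$, with relations given by the Jacobian matrix of $\mf c$. By the criterion, $\Omega_0$ is locally free of rank $n+e$ on $Y$, and $dh_0$ vanishes nowhere on $D\smallsetminus Z$.

\smallskip
\textit{Step 2: The function and the coefficient field.}
Apply Lemma~\ref{Serre} on $Y\smallsetminus D$, with $s_0=dh_0$ and with the other sections of the form $dg$ for $g\in\mf d^2$. As the rank exceeds $\dim Y$, we obtain $h\in h_0+\mf d^2$ with $dh$ nowhere zero on $Y\smallsetminus D$. Since $dh=dh_0$ along $D$, it is nowhere zero on $Y$.

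For $i=1,\dots,e$ in turn, apply the lemma to $\Omega_0/(dh,d\beta'_1,\dots,d\beta'_{i-1})$, which is locally free on $Y$ of rank $n+e-i\ge n$. Use $s_0=d\beta_i$ and sections $dg$ with $g\in\mf m$. This gives $\beta_i'\in\beta_i+\mf m$ whose differential vanishes nowhere in that bundle.

By Cohen's theorem, any lift of a $p$-basis of the residue field lies in a coefficient field. Let $k$ be the one containing $k_1$ and $\beta_1',\dots,\beta_e'$; in characteristic zero, $k=k_0$. A derivation that kills a $p$-basis of $k$ kills $k$. So $\Omega_{A/k}=\Omega_0/(d\beta'_1,\dots,d\beta'_e)$, and
\[\mc E_0=\Omega_{A/k}/A\,dh\]
is locally free of rank $n-1$ on $Y$.

\smallskip
\textit{Step 3: The base.}
We construct $t_1,\dots,t_{n-m}\in\mf m$ such that, for $0\le j\le n-m$, the subscheme $X_j=V(t_1,\dots,t_j)$ has the following properties:
\begin{itemize}
\item $\dim X_j=n-j$, and $\dim(X_j\cap Z)\le n-m-j$;
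\item $X_j\smallsetminus Z$ is regular;
\item $\mc E_j=\mc E_0/(dt_1,\dots,dt_j)$ is locally free of rank $n-1-j$ on $X_j\smallsetminus Z$.
\end{itemize}
These hold for $j=0$. Assume them for some $j<n-m$, and choose $s\in\mf m$ vanishing on no positive-dimensional component of $X_j\cap Z$. The bundle $\mc O\oplus\mc E_j$ on $X_j\smallsetminus Z$ has rank $n-j$, which exceeds the dimension of that scheme. Apply Lemma~\ref{Serre} to $(s,ds)$ and to sections $(g,dg)$ with $g$ in the ideal of $Z$. We obtain $t_{j+1}\in\mf m$ that agrees with $s$ on $Z$, and for which $(t_{j+1},dt_{j+1})$ vanishes nowhere on $X_j\smallsetminus Z$.

At each zero of $t_{j+1}$ on $X_j\smallsetminus Z$, its differential is thus non-zero in $\mc E_j$, and it is a regular parameter. This gives the second and third properties for $j+1$. It also shows that $t_{j+1}$ vanishes at no generic point of $X_j$, since these lie outside $Z$ by the dimension bounds. The first property follows from this and the choice of $s$.

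\smallskip
\textit{Step 4: Algebraization.}
The $t_j$ are part of a system of parameters, so $T=k[[t_1,\dots,t_{n-m}]]$ is a subring of $A$. Its closed fiber $X_{n-m}$ meets $Z$ only at $\mf m$. At every other point of that fiber, $\Omega_{A/T}/A\,dh$ has fiber dimension $m-1$. Present $A$ as a quotient of a power series ring over $T$, with $x_0$ mapping to $h$. Proposition~\ref{algebraize}(\ref{alg_local}) then gives $A=\wh R$ with $h$ coming from $R$.

The generic points of $D$ are minimal primes over $h$. By Lemma~\ref{descent}(\ref{prime}), they are induced from $R$ after we replace $R$ by an \'etale neighborhood. The primary ideals belonging to them are their symbolic powers, since $A$ is normal. If $\mf q$ is an ideal supported in $Z$, then $A/(\mf q+\mf m_TA)$ is Artinian, so $A/\mf q$ is finite over $T$. Parts (\ref{finite}) and (\ref{primary}) of Lemma~\ref{descent} now show that all the ideals in the statement are induced from $R$.

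Finally, $R_{\mf n}$ is a normal domain because its completion is. Extend the $t_j$ to a system of parameters by elements $w_1,\dots,w_m\in R_{\mf n}$. These define a dominant map to $\mbb P^m_T$ that is quasi-finite at $\mf n$. Let $\wh X$ be the normalization of $\mbb P^m_T$ in the fraction field of $R_{\mf n}$. It is finite over $\mbb P_T^m$ by excellence, and $R_{\mf n}$ is one of its local rings by Zariski's Main Theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Discard the zero ideals. Let $D$ be a non-empty reduced divisor that contains all the height one associated primes of the $\mf b_i$, and choose $h_0$ that is a uniformizer at each generic point of $D$. Let $Z$ be the union of the closed point, the singular locus of $A$, the set of points of $D$ at which $A/h_0A$ is not regular, and the closures of the remaining associated primes of the $\mf b_i$. This set is closed by excellence, and has codimension at least two because $A$ is normal. Apply Proposition~\ref{general} with $m=2$. The last assertion follows from Lemma~\ref{descent}(\ref{principal}).
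\end{proof}

We turn to the limits of these results. The first counterexample persists even if we work modulo powers.

\begin{thm}\label{sharp}
Let $n\ge3$ and $z=(z_1,\dots,z_{n-2})$. Let $A$ be $k[[x,y,z]]$ for a field $k$, or else $\mbb Z_p[[y,z]]$. There are finitely many $a_i\in A$ with the following property. Suppose that $A\cong\wh R_P$ for a scheme of finite type over a complete local subring $T\subseteq A$, and that each $a_i$ lies in $F^\times A^\times F_P^{\times d}$ for some $d\ge2$. Then $\dim T\ge n-2$ in the first case, and $\dim T\ge n-1$ in the second.
\end{thm}

\begin{proof}
In the second case put $x=p$ and $k=\mbb F_p$. In both cases $\mf v=(x,y)$ satisfies $A/\mf v=k[[z]]$, and $\mf v/\mf v^2$ is free on $x,y$. Choose a transcendental power series $g$ in one variable over the prime field, with no constant term. It stays transcendental over any larger field of constants, by linear algebra. Let $\Gamma\subset k[[z]]$ consist of $1$, the $z_j$ and the $g(z_j)$. For the $a_i$ take $x$, $y$, and the elements $y-\tilde\gamma x$, where $\tilde\gamma\in A$ lifts $\gamma\in\Gamma$.

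Each $a_i$ is a prime element. By hypothesis it occurs with non-zero multiplicity in the divisor of an element of $F$. So by parts (\ref{prime}) and (\ref{principal}) of Lemma~\ref{descent}, there are units $u_\infty,u_0,u_\gamma$ such that
\[\ell_\infty=u_\infty x,\qquad \ell_0=u_0y,\qquad \ell_\gamma=u_\gamma(y-\tilde\gamma x)\]
lie in $R^h$. By faithful flatness, $\ell_\gamma=\alpha_\gamma\ell_\infty+\beta_\gamma\ell_0$ with $\alpha_\gamma,\beta_\gamma\in R^h$. Comparing coefficients in $\mf v/\mf v^2$ shows that $\beta_\gamma$ and $\alpha_1$ are units modulo $\mf v$, and that
\[\gamma\equiv\frac{\alpha_\gamma\,\beta_1}{\beta_\gamma\,\alpha_1}\pmod{\mf v}.\]
Thus $\Gamma$ is contained in the subring $V=R^h/(\ell_\infty,\ell_0)$ of $k[[z]]$.

The local ring $V$ has dimension $n-2$, and in the second case it is an algebra over $T/pT$. If $\dim T$ were smaller than asserted, then $V/\mf m_TV$ would have positive dimension. It would therefore have a quotient $C$ that is a one-dimensional domain. The fraction field of $C$ has transcendence degree one over $k_T=T/\mf m_T$.

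The completion $\wh C$ is a quotient of $k[[z]]$, and is a domain by Lemma~\ref{descent}(\ref{prime}). So some $z_j$ is non-zero in $\wh C$, and the power series ring over $k_T$ in this element embeds in $\wh C$. Hence $z_j$ and $g(z_j)$ are algebraically independent over $k_T$. But both lie in $C$, a contradiction.
\end{proof}

\begin{remark}\label{sharp_rk}
\begin{enumerate}
\item In the first case, let $A_0$ be the quotient of $A$ by the product of the $a_i$. It is reduced of dimension $n-1$. Its minimal primes are generated by the $a_i$, and $\mf v/\mf v^2$ is unchanged. So the same proof shows that $A_0\cong\wh R_P$ forces $\dim T\ge\dim A_0-1$. Thus Theorem~\ref{local} fails for reduced rings, and for them Gabber's curves are optimal.
\item Theorem~\ref{patch} fails for $\wh R_U=T\langle x,y,z\rangle$. Take $\Gamma=\{1,z,g\}$, with $g\in T\langle z\rangle$ transcendental over $K(z)$. If the theorem held, the computation above would place $z$ and $g$, after transport by $\sigma$, in a field of transcendence degree one over $K$.
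\end{enumerate}
\end{remark}

In equal characteristic, \cite{HHK}, Lemma~3.8, realizes finite separable extensions of $k((x,y))$ as fields $F_P$ on curves over $k[[t]]$. The corresponding statement for rings of mixed characteristic is false.

\begin{thm}\label{wild}
For every prime $p$ there is a complete regular local ring $A$ of dimension two, with residue field $\mbb F_p$, that is not isomorphic to $\wh R_P$ for any scheme of finite type over a complete discrete valuation ring.
\end{thm}

\begin{proof}
Put $v=1+x$. Choose $\alpha,\beta\in\mbb F_p[[x]]$ algebraically independent over $\mbb F_p(x)$, and let $\phi=\alpha^p+v\beta^p$. Then $\phi$ and $v\,d\phi/dx=v\beta^p$ are algebraically independent over $\mbb F_p$. Let $u\in\mbb Z_p[[x,y]]$ be a lift of $v^p(1+y^pv\phi^p)$, and set
\[A=\mbb Z_p[[x,y]]/(p-y^{p^2}u).\]
This ring is regular of dimension two, with parameters $x,y$. Its reduction modulo $p$ is $\bar A=\mbb F_p[[x,y]]/(y^{p^2})$.

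Suppose that $A=\wh R_P$ over a complete discrete valuation ring $T$. The prime $yA$ is minimal over $p$, so by Lemma~\ref{descent} there is a unit $\epsilon\in A$ with $y_0=\epsilon y\in R^h$. By faithful flatness, $R^h$ also contains
\[u_0=p/y_0^{p^2}=u\epsilon^{-p^2}.\]
Choose $x_0\in R^h$ such that $x_0,y_0$ generate the maximal ideal. Then $\bar A=\mbb F_p[[x_0,y_0]]/(y_0^{p^2})$.

Since $T/pT$ is finite, $\bar R=R^h/pR^h$ is the henselization of a finitely generated $\mbb F_p$-algebra. Comparing completions shows that it is the henselization of $\mbb F_p[x_0,y_0]/(y_0^{p^2})$ at the origin. So the derivation $\partial=\partial/\partial x_0$ of $\bar A$ preserves $\bar R$. Moreover, the image of $\bar R$ modulo $y$ lies in the algebraic closure $L$ of $\mbb F_p(x_0)$ in $\mbb F_p((x))=\mbb F_p((x_0))$. The field $L$ is separable over $\mbb F_p(x_0)$, so it is stable under $\partial$.

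The derivation $\partial$ kills $p$-th powers. Hence in $\bar A$ we have
\[\frac{\partial u_0}{u_0}=\frac{\partial u}{u}=\frac{y^p\phi^p\,\partial v}{1+y^pv\phi^p}.\]
This element lies in $\bar R\cap y_0^p\bar A=y_0^p\bar R$. The annihilator of $y_0^p$ is contained in $y\bar A$, so we may divide by $y_0^p$ and reduce modulo $y$. From here on we work in $\mbb F_p((x))$, where this gives
\[\epsilon^{-p}\phi^p\,\partial v\in L.\]
Also $u_0=(v\epsilon^{-p})^p$ lies in $L$, and hence so does $v_0=v\epsilon^{-p}$. Thus $\partial v_0=\epsilon^{-p}\partial v$ is a non-zero element of $L$. Dividing by it shows that $\phi^p\in L$, so $\phi\in L$. Finally,
\[v\frac{d\phi}{dx}=\frac{v\,\partial\phi}{\partial v}=\frac{v_0\,\partial\phi}{\partial v_0}\in L.\]
This contradicts the choice of $\phi$, because $L$ has transcendence degree one over $\mbb F_p$.
\end{proof}

\section{Applications}\label{applications}

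As in \cite{HHK}, Section~4, preparation allows questions about power classes to be moved to function fields. We consider a field $E$ and a collection $\mc F$ of subfields in either of two situations.
\begin{itemize}
\item[(i)] $E$ is the fraction field of a complete local domain of dimension $n\ge2$ that contains a field and has residue field $k_0$. The collection $\mc F$ consists of the subfields that are function fields in two variables over a field $k((t_1,\dots,t_{n-2}))$, with $k$ isomorphic to a finite extension of $k_0$.
\item[(ii)] $E=F_U$, with $\wh X$ and $U$ as in Theorem~\ref{patch}. The collection $\mc F$ consists of the subfields that are function fields in two variables over $K$.
\end{itemize}
In both cases let $p\ge0$ be the residue characteristic.

\begin{cor}\label{powers}
Given finitely many $a_i\in E^\times$, there are $L\in\mc F$ and $b_i\in L^\times$ such that $a_i\in b_iE^{\times d}$ for every $d$ not divisible by $p$.
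\end{cor}

\begin{proof}
In case (i), apply Theorem~\ref{local} to the normalization of the ring. In case (ii), apply Theorem~\ref{patch} and transport the function field by $\sigma^{-1}$. The units $c_i$ are $d$-th powers by Hensel's Lemma.
\end{proof}

\subsection{Quadratic forms}

Recall that the $u$-invariant of a field is the supremum of the dimensions of its anisotropic quadratic forms.

\begin{cor}
If $p\nmid d$, then every diagonal form of degree $d$ over $E$ is isomorphic to one defined over a field in $\mc F$. In particular, if $p\ne2$ then $u(E)\le\sup_{L\in\mc F}u(L)$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{powers} to the non-zero coefficients and rescale the variables. When $p\ne2$, quadratic forms can be diagonalized.
\end{proof}

\begin{example}
In case (i), let $n=3$ and let $k_0$ be a $C_r$ field. The fields in $\mc F$ are then $C_{r+3}$, by the theorems of Greenberg, Lang and Nagata (see \cite{Gr}). So $u(E)\le2^{r+3}$ if $p\ne2$. Compare \cite{HHK}, Corollary~4.3, which gives $2^{r+2}$ in dimension two.
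\end{example}

\subsection{Central simple algebras}

\begin{cor}
Let $\alpha\in\Br(E)$ have period $d$, where $p\nmid d$ and $E$ contains a primitive $d$-th root of unity. Then $\alpha$ is induced by a class of period $d$ over some $L\in\mc F$. Consequently, if the index divides $d^s$ for all classes of period $d$ over fields in $\mc F$, then $\ind(\alpha)$ divides $d^s$.
\end{cor}

\begin{proof}
By the Merkurjev--Suslin theorem \cite{MS}, $\alpha$ is a sum of symbols of degree $d$. Apply Corollary~\ref{powers} to their entries, and adjoin the root of unity to $L$. The corresponding sum of symbols over $L$ is killed by $d$ and induces $\alpha$, so it has period $d$. Its index is a multiple of $\ind(\alpha)$.
\end{proof}

\end{document}
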